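\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\ed}{\epsilon_d}
\newcommand{\nb}{\bar n}
\newcommand{\tad}{\mathcal I_\emptyset}

\begin{document}

\title{Tails to all loops through a refractive medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the decomposition of the causal effective action of gravitational tails into scalar
master integrals at every loop order, for every mass and current multipole of a binary, and exactly
in the spatial dimension $d$. Generalized unitarity had provided it for the mass quadrupole through
five insertions of the binary's energy, and Edison conjectured that it is organized by integer
partitions at all orders. We prove this form by mapping the tail problem onto a scalar $s$-wave in a
refractive medium. The map gives every coefficient in closed form, without graviton amplitudes or
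integration-by-parts reduction. It also yields a second decomposition, whose coefficients are finite
at $d=3$ to all orders. We compare with all five known coefficients, and give explicit values for
the sixth.
\end{abstract}

\maketitle

\paragraph{Introduction.}

Observations of gravitational waves from compact binaries have become routine in the decade since
the first detection \cite{Abbott}, and each observing run asks more of theoretical waveforms. The
long inspiral before a merger is described by post-Newtonian (PN) gravity \cite{BlanchetLR}, and by
its formulation as an effective field theory (EFT) \cite{GR}. At high PN orders the motion of the
binary depends on what happens to its radiation after emission. The waves scatter off the field of
the total energy $E$, and part of them returns to act on the source. These are the tail effects,
and we write T$^N$ for the one with $N$ insertions of $E$.

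Traditional methods of General Relativity gave the first three tails
\cite{BD,Blanchet98,Marchand}. In the EFT, Goldberger and Ross computed the emission through T$^2$
\cite{GoldbergerRoss}, and Galley et al.\ derived the closed time path (CTP) action of T$^1$, which
holds both its conservative and its dissipative parts \cite{Galley}. Edison and Levi then applied
generalized unitarity, and obtained the CTP action of the mass quadrupole through T$^3$ \cite{EL1}
and T$^4$ \cite{EL2}.

Edison noticed a pattern in these results \cite{Edison}. The master integrals of T$^N$ correspond
to the ordered partitions of $N$, and each coefficient is a product of one factor per part. He
conjectured that this holds for all $N$, and used it to reach T$^5$. Two problems remained. A higher
tail might require an integral outside his list. Moreover, each order needs one new factor, obtained
from a tree amplitude of $N+2$ gravitons, and at $N=5$ this amplitude already has a numerator with
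hundreds of thousands of terms.

A parallel line of work starts from wave equations. The running of the multipoles has been related
to the renormalized angular momentum of black-hole perturbation theory \cite{Ivanov}. Born series in
dimensional regularization (DimReg) have been developed for scalar \cite{Born} and gravitational
\cite{Comb,Compton} scattering, and for the emission of scalar waves to high orders \cite{Chang}.
These methods work at any order, but they are not phrased in terms of the master integrals of the
tail action.

In this letter we solve both problems, for all mass and current multipoles. We show that the tail
action is exactly that of a scalar point source in flat space, surrounded by a static medium with a
computable refractive index. The Born series of the medium is the sum over partitions, and the
Taylor coefficients of its squared index are the factors. Our main tool is the Darboux
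transformation \cite{Darboux}, familiar from the relation between the Regge--Wheeler and Zerilli
equations \cite{GJK}. Here we apply it at zero frequency, to lower the angular momentum to zero. The
medium plays a role like that of the impetus formula in two-body scattering \cite{KP}. The outcome
is Eq.~\eqref{main}, with the coefficients in Eqs.~\eqref{wk} and \eqref{ck}.

\paragraph{From a binary-particle EFT to a radial equation.}

We use the EFT of Ref.~\cite{EL1}. Einstein gravity is coupled to a worldline with constant energy
$E$ and a multipole moment of rank $l\ge2$,
\begin{equation}
S_{\rm pp}=-\int d\tau\Big[E-\frac1{l!}\,I^L\nabla_{L-2}\mathcal E_{i_{l-1}i_l}\Big],
\end{equation}
where $\mathcal E_{ij}$ is the electric part of the curvature. A current moment couples to the
magnetic part instead, and is continued to $d$ dimensions as a tensor of mixed symmetry \cite{HFB}.
As in Refs.~\cite{EL1,EL2,Edison}, angular momentum and tidal operators are not included.

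At quadratic order in the multipole, the CTP action is the coupling of $I_-$ evaluated on the
retarded field $h_{\mu\nu}$ sourced by $I_+$. We write it as
\begin{equation}
S_{\rm CTP}=\int\frac{d\omega}{2\pi}\,\Sigma(\omega)\,\kappa_{-+}(\omega),\qquad
\Sigma=\sum_{N\ge0}\Sigma_N,
\end{equation}
with $\kappa_{-+}=I^L_-(-\omega)I^L_+(\omega)$ and $\Sigma_N\propto E^N$. Set $n\equiv d-2$,
$\nb\equiv d-1$ and $\ed\equiv d-3$. The static and radiative propagators are
\begin{align}
\Delta(r)&=\int\frac{d^dq}{(2\pi)^d}\frac{e^{i\mathbf q\cdot\mathbf x}}{\mathbf q^2}
=\frac{\Gamma(n/2)}{4\pi^{d/2}r^n},\nn\\
G(\mathbf x)&=\int\frac{d^dp}{(2\pi)^d}\frac{e^{i\mathbf p\cdot\mathbf x}}{\mathbf p^2-\omega^2},
\end{align}
and the one-loop master integral is
\begin{equation}
\tad\equiv G(0)=\frac{\Gamma(-n/2)}{(4\pi)^{d/2}}(-i\omega)^n.
\end{equation}
The radiation-reaction term $\Sigma_0$ is a real multiple of $\omega^{2l}\tad$. For the mass
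quadrupole it is \cite{EL1}
\begin{equation}
\Sigma_0=-2\pi G_N\frac{(d+1)(d-2)}{(d+2)(d-1)}\,\omega^4\,\tad .
\end{equation}

All series in $E$ below are formal, so that every statement is meant order by order. We take
$\operatorname{Im}\omega>0$, where retarded fields decay exponentially with $r$, and we take $n$
irrational. The final identities extend to other values by analytic continuation.

The insertions of $E$ build the Schwarzschild--Tangherlini metric, with
\begin{equation}
f=1-u,\qquad u=g\,\Delta(r),\qquad g\equiv16\pi G_NE\,\frac{d-2}{d-1}.
\end{equation}
Off the worldline, each harmonic of $h_{\mu\nu}$ is described by a gauge-invariant function $\Psi$,
which obeys the Kodama--Ishibashi equation \cite{KI}
\begin{equation}
\Big[\partial_*^2+\omega^2-\frac{f\,U(u)}{r^2}\Big]\Psi=0,\qquad \partial_*\equiv f\partial_r.
\label{KIeq}
\end{equation}
Mass and current moments excite its scalar and vector types, respectively. The two potentials are
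listed in the Appendix. Both are power series in $u$, with $U(0)=a^2-\frac14$ and $a=l+n/2$.

Equation \eqref{KIeq} has two solutions
\begin{equation}
\Psi_\pm=r^{\frac12\pm a}\big(1+\dots\big),
\label{frob}
\end{equation}
where the bracket is a double series in $\omega^2r^2$ and $u$. The coefficient of
$(\omega r)^{2i}u^k$ is fixed by dividing by $(2i-kn)(2i-kn\pm2a)$. For $l\ge1$ and irrational $n$
this factor vanishes only at $i=k=0$, so the series exist and are unique. The decaying solution is
also unique up to normalization. Writing it as $A_+\Psi_++A_-\Psi_-$, we claim that
\begin{equation}
\frac{\Sigma}{\Sigma_0}=\frac{A_+/A_-}{(A_+/A_-)_{E=0}}.
\label{ratio}
\end{equation}
Worldline boundary conditions of this kind are used in Refs.~\cite{Born,Comb,Compton,Chang}. We
derive Eq.~\eqref{ratio} here because we need it exactly in $d$.

Expand each Feynman graph for $h_{\mu\nu}$ at $r\ll1/|\omega|$ by regions \cite{BS}, with hard
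momenta of order $1/r$ and soft momenta of order $\omega$. The frequency flows along a single path,
from the multipole to the field point. Hard subgraphs that do not contain the field point are
scaleless, and so are soft branches that end only on $E$. Recoil of the worldline has $l=1$ and is
not excited. Two kinds of region are left.

(a) The whole graph is hard. It is then expanded in nonnegative powers of $\omega$, and gives terms
$I_+r^{i-n}u^k$ with integer $i$. The terms with $k=0$ are those of flat space.

(b) A hard subgraph containing the field point is joined to the rest by one soft line. The rest sums
to the DimReg values $\partial_Jh(0)$ of the field and its derivatives on the worldline. The hard
subgraph is expanded in $\omega$ and in the soft momentum, so by dimensional analysis it gives terms
\begin{equation}
(\omega r)^i\,r^{|J|}\,u^k\,\partial_Jh(0),\qquad i,k\ge0 .
\end{equation}
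The terms with $k=0$ form the Taylor series $h_{\rm reg}=\sum_Jx^J\partial_Jh(0)/J!$. They are the
only integer powers of $r$, so $h_{\rm reg}$ solves the flat linearized Einstein equations.

Region (a) carries integer powers of $\omega$ and region (b) carries noninteger powers, so each
solves Eq.~\eqref{KIeq} separately. The combination $r^{-\nb/2}\Psi$ is built from the components
of $h$ using $r\partial_r$, $\omega r$, power series in $u$, and at most one factor of
$1/(\omega r)$ \cite{KI}. The change from the EFT coordinates to the areal radius multiplies $r$ by
a series $1+O(u)$, and does not affect this counting. The leading terms of $r^{-\nb/2}\Psi_+$ and
$r^{-\nb/2}\Psi_-$ are $r^l$ and $r^{-l-n}$.

Region (a) has no integer power of $r$, so it is a multiple of $\Psi_-$. Its term $r^{-l-n}$ has
$k=0$, and thus $A_-$ is $I_+$ times a factor independent of $E$. Region (b) contains only
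$r^iu^k$ with $i\ge-1$. For $l\ge2$ this excludes $r^{-l-n}$, so it is a multiple of $\Psi_+$. Its
term $r^l$ again has $k=0$, and thus $A_+$ is the flat-space amplitude of $h_{\rm reg}$.

A regular flat wave of given frequency and harmonic is unique up to scale and gauge. Hence $A_+$ is
the linearized curvature operator that couples to $I_-$, times a factor independent of $E$. The
nonlinear terms of that operator contain the static field at the origin, which is scaleless.
Therefore $\Sigma$ equals $A_+/A_-$ times a factor independent of $E$, which is Eq.~\eqref{ratio}.

\paragraph{From a multipole wave to a scalar medium.}

We now lower the angular momentum one unit at a time. Let $a_j\equiv l-j+n/2$. Suppose that
$\Psi^{(j)}$ obeys an equation of the form \eqref{KIeq} with $a=a_j$, and write its decaying static
solution as
\begin{equation}
\psi_j=r^{\frac12-a_j}s_j(u),\qquad s_j(0)=1 .
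\end{equation}
We start from $\Psi^{(0)}=\Psi$. For current moments its static solution is
\begin{equation}
s_0={}_2F_1\Big(\frac{l-1}{n},\frac{l+1}{n}+2;\frac{2l}{n}+2;u\Big),
\label{seedB}
\end{equation}
and for mass moments it is
\begin{align}
s_0&=\frac{m}{m+\eta u}\sum_{k\ge0}\frac{(l/n)_k^2}{k!\,(2l/n+2)_k}\frac{R(l+kn)}{R(l)}\,u^k,\nn\\
R(z)&\equiv m(z^2+2\nb z+\eta)+\eta(z+1)(z+\nb).
\label{seedE}
\end{align}
Here $m\equiv(l-1)(l+\nb)$, $\eta\equiv\nb(\nb+1)/2$, and $(x)_k$ is the rising factorial. That the
static solutions are hypergeometric is known \cite{Love}, and we verify these forms in the Appendix.

The Wronskian $\phi_j\equiv\psi_j\partial_*\Psi^{(j)}-\Psi^{(j)}\partial_*\psi_j$ satisfies
$\partial_*\phi_j=-\omega^2\psi_j\Psi^{(j)}$, and therefore
\begin{equation}
\partial_*\big(\psi_j^{-2}\partial_*\phi_j\big)+\omega^2\psi_j^{-2}\phi_j=0.
\label{wron}
\end{equation}
It follows that $\Psi^{(j+1)}\equiv\phi_j/\psi_j$ obeys an equation of the form \eqref{KIeq}, with
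potential $\psi_j\partial_*^2(1/\psi_j)$ and $a=a_{j+1}$. Its static solutions are $1/\psi_j$ and
the product of $1/\psi_j$ with
\begin{equation}
\int_r^\infty\psi_j^2\,\frac{dr}{f}\equiv\frac{r^{-2a_{j+1}}}{2a_{j+1}}\,\sigma_j(u).
\label{quad}
\end{equation}
Integrating term by term, with $[u^k]$ for the coefficient of $u^k$, gives the recursion
\begin{align}
[u^k]\,\sigma_j&=\frac{2a_{j+1}}{2a_{j+1}+kn}\,[u^k]\frac{s_j^2}{1-u},\nn\\
s_{j+1}&=\sigma_j/s_j .
\label{rec}
\end{align}

The map does not mix the two solutions \eqref{frob}. For $\Psi^{(j)}_+$, the part of $\phi_j$
independent of $\omega$ is the Wronskian of two static solutions, which is the constant $2a_j$. For
$\Psi^{(j)}_-$ that part vanishes. The next term follows by integrating
$\partial_*\phi_j=-\omega^2\psi_j^2$, with no constant, since all powers of $r$ in $\phi_j$ are then
irrational. Thus
\begin{align}
\Psi^{(j)}_+&\mapsto\phi_j=2a_j\big[1+O(\omega^2r^2)\big],\nn\\
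\Psi^{(j)}_-&\mapsto\phi_j=\frac{\omega^2r^{-2a_{j+1}}}{2a_{j+1}}\big[\sigma_j+O(\omega^2r^2)\big],
\label{images}
\end{align}
where the remainders are double series in $\omega^2r^2$ and $u$. Exponential decay is preserved as
well. Each step therefore multiplies $A_+/A_-$ by $4a_ja_{j+1}/\omega^2$. This factor is
independent of $E$, and drops out of Eq.~\eqref{ratio}.

We stop at $j=l-1$, where $2a_{j+1}=n$, and write $\phi$, $s$, $\sigma$ for $\phi_{l-1}$,
$s_{l-1}$, $\sigma_{l-1}$. Define a new radius by $\rho^{-n}\equiv r^{-n}\sigma(u)$, so that
\begin{equation}
v\equiv g\Delta(\rho)=u\,\sigma(u),\qquad \frac{dv}{du}=\frac{s^2}{1-u}.
\label{vdef}
\end{equation}
By Eq.~\eqref{quad} we have $\psi_{l-1}^{-2}\partial_*=\rho^{n+1}\partial_\rho$, and
Eq.~\eqref{wron} becomes
\begin{equation}
\big[\nabla_\rho^2+\omega^2W(v)\big]\phi=0,\qquad W=\frac{\sigma^{2+2/n}}{s^4}.
\label{medium}
\end{equation}
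Here $\nabla_\rho^2=\rho^{-n-1}\partial_\rho\rho^{n+1}\partial_\rho$ is the flat Laplacian on
$s$-waves. This is a scalar wave in a medium of refractive index $\sqrt W$.

By Eq.~\eqref{images}, the decaying solution can be normalized as
\begin{equation}
\phi=\Delta(\rho)\big[1+O(\omega^2\rho^2)\big]+\mathcal G\big[1+O(\omega^2\rho^2)\big],
\label{Gdef}
\end{equation}
which defines $\mathcal G$. At $E=0$ we have $\phi=G$ and $\mathcal G=\tad$. Equation
\eqref{ratio} now reads
\begin{equation}
\Sigma=\frac{\Sigma_0}{\tad}\,\mathcal G.
\label{SigmaG}
\end{equation}

The coefficients in $W=1+\sum_{k\ge1}w_kv^k$ are the residues of $Wv^{-k-1}dv$. Changing variable
with Eq.~\eqref{vdef}, we find
\begin{equation}
w_k=[u^k]\,\frac{\sigma^{1-k+2/n}}{(1-u)\,s^2}.
\label{wk}
\end{equation}
They are rational functions of $d$. For $n>0$ every denominator in Eqs.~\eqref{seedB},
\eqref{seedE} and \eqref{rec} is positive, so no $w_k$ has a pole at any real $d>2$.

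\paragraph{From the medium to generalized unitarity.}

For an ordered list of positive integers $k_1,\dots,k_p$, consider the chain
\begin{equation}
\int\prod_{i=1}^p\big[d^dx_i\,\mathcal V_{k_i}(\mathbf x_i)\big]
\prod_{i=0}^{p}G(\mathbf x_i-\mathbf x_{i+1}),
\label{chain}
\end{equation}
with $\mathbf x_0=\mathbf x_{p+1}=0$. For $k\ge2$ the vertex is $\mathcal V_k=\omega^2\Delta^k$, a
bulk contact joined to the worldline by $k$ static lines. We call the chain
$\mathcal I_{k_1\dots k_p}$ if $\mathcal V_1=\delta^d(\mathbf x)$, and $\mathcal J_{k_1\dots k_p}$
if $\mathcal V_1=\omega^2\Delta$. Up to signs and powers of $\omega$, the $\mathcal I$ are the
master integrals of Refs.~\cite{EL1,EL2,Edison}, in which $\mathcal V_1$ is the source contact.

To evaluate $\mathcal G$ through order $E^N$, take $0<n<2/(N+1)$ and iterate
\begin{equation}
\phi=G+G*\big[\omega^2(W-1)\phi\big],
\end{equation}
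where $*$ is convolution. At order $E^M$, with $1\le M\le N$, the source in brackets is at worst
$O(\rho^{-(M+1)n})$ near the origin. Since $(M+1)n<2$, the convolution converges and is continuous
at $\rho=0$. In the same range of $n$, the remainders in Eq.~\eqref{Gdef} vanish as $\rho\to0$.
Hence the iterated solution has the normalization \eqref{Gdef}, and its value at the origin at order
$E^M$ is the corresponding term of $\mathcal G$:
\begin{equation}
\mathcal G=\tad+\sum_{p\ge1}\sum_{k_i\ge1}\Big(\prod_{i=1}^pg^{k_i}w_{k_i}\Big)
\mathcal J_{k_1\dots k_p}.
\label{born}
\end{equation}
Both sides are meromorphic in $n$, so this holds in DimReg for all $d$.

It remains to trade the vertex $\omega^2\Delta$ for the source contact. With $\Delta$ as the
independent variable, Eq.~\eqref{medium} is
\begin{equation}
\frac{d^2\phi}{d\Delta^2}+K\omega^2\Delta^{-2-2/n}\,W\phi=0,
\label{string}
\end{equation}
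where $K$ depends only on $d$. For a constant $c_1$, let
\begin{equation}
\tilde\Delta=\frac{\Delta}{1-c_1v},\qquad \tilde\phi=\frac{\phi}{1-c_1v},\qquad
\tilde v=g\tilde\Delta .
\end{equation}
Then $d^2\tilde\phi/d\tilde\Delta^2=(1-c_1v)^3d^2\phi/d\Delta^2$. Equation \eqref{string} keeps its
form, with $W$ replaced by
\begin{equation}
\tilde W(\tilde v)=(1+c_1\tilde v)^{-\beta}\,W\Big(\frac{\tilde v}{1+c_1\tilde v}\Big),
\quad\beta\equiv2-\frac2n .
\end{equation}
We choose $c_1$ to cancel the linear term, so that $\tilde W=1+\sum_{k\ge2}c_k\tilde v^k$. With
$w_0\equiv1$, the binomial expansion gives
\begin{align}
c_1&=w_1/\beta,\nn\\
c_k&=\sum_{j=0}^k\frac{(j+\beta)_{k-j}}{(k-j)!}\,(-c_1)^{k-j}\,w_j\qquad(k\ge2).
\label{ck}
\end{align}

The static part of Eq.~\eqref{Gdef} turns into $(1+c_1g\mathcal G)\tilde\Delta+\mathcal G$. The new
medium therefore has $\tilde{\mathcal G}=\mathcal G/(1+c_1g\mathcal G)$, or
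\begin{equation}
\mathcal G=\tilde{\mathcal G}+c_1g\,\tilde{\mathcal G}^2+(c_1g)^2\,\tilde{\mathcal G}^3+\dots
\label{geom}
\end{equation}
By Eq.~\eqref{born}, $\tilde{\mathcal G}$ is the sum of all chains with $k_i\ge2$ and coefficients
$c_{k_i}$. A source contact splits a chain into two chains that end at the origin. Hence
Eq.~\eqref{geom} inserts the source contacts in all possible ways, each with weight $c_1g$. With
Eq.~\eqref{SigmaG}, we arrive at the action of T$^N$ for every $N\ge1$, every $l\ge2$ and both
parities:
\begin{align}
\Sigma_N&=\frac{\Sigma_0}{\tad}\,g^N\!\!\sum_{k_1+\dots+k_p=N}\!\!
c_{k_1}\cdots c_{k_p}\,\mathcal I_{k_1\dots k_p}\nn\\
&=\frac{\Sigma_0}{\tad}\,g^N\!\!\sum_{k_1+\dots+k_p=N}\!\!
w_{k_1}\cdots w_{k_p}\,\mathcal J_{k_1\dots k_p}.
\label{main}
\end{align}
The sums run over all ordered partitions of $N$.

For the mass quadrupole, the first line is the form conjectured in Eq.~(3.9) of Ref.~\cite{Edison}.
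No further integral is needed at any order. The factors $\mathcal T_k$ of that work are
\begin{align}
\mathcal T_1&=-\frac{d-2}{d-1}\,c_1,\nn\\
\mathcal T_k&=(-1)^{k+1}k!\,\omega^2\Big(\frac{d-2}{d-1}\Big)^kc_k\qquad(k\ge2).
\label{dict}
\end{align}
The $k!$ compensates his symmetry factor, and the signs arise from reversing the sign of every
propagator. The factors in a decomposition of this product form are unique. Indeed, $c_N$ first
enters at order $N$, where it multiplies the nonzero integral $\mathcal I_N$, so it is fixed by
$\Sigma_N$ and the lower factors.

The two lines of Eq.~\eqref{main} behave differently at $d=3$. Expanding Eq.~\eqref{wk} to first
order gives $w_1=2+O(\ed)$ for every multipole (see Appendix), so $c_1=1/\ed+O(1)$. Since
$w_1=\beta c_1$, the terms $j=0,1$ of Eq.~\eqref{ck} combine into
$-(k-1)(\beta)_k(-c_1)^k/k!$. The remaining terms are $O(\ed^{2-k})$. Thus
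\begin{equation}
c_k=\frac{2(k-1)}{k\,(-\ed)^{k-1}}\big[1+O(\ed)\big]\qquad(k\ge2).
\label{pole}
\end{equation}
No factor vanishes, and each $c_k$ with $k\ge2$ has a pole of order exactly $k-1$, whose
coefficient is the same for all multipoles. These poles come from the choice of integrals. In the
second line of Eq.~\eqref{main} all coefficients are finite, and every pole is an ultraviolet
divergence of a chain $\mathcal J$.

\paragraph{From coefficients to tail actions and spectra.}

For the mass quadrupole, the second-order expansion in the Appendix gives
\begin{align}
c_1&=\frac{\mathcal P_4}{2(d-3)(d-2)d(d+1)},\label{c12}\\
c_2&=\frac{-(2d-3)\,\mathcal P_8}{6(d-3)(d-2)^3d(d+1)^2(3d-4)(3d-2)},\nn
\end{align}
where
\begin{align}
\mathcal P_4={}&d^4-4d^3+5d^2-2d+12,\nn\\
\mathcal P_8={}&9d^8-45d^7+53d^6-39d^5+330d^4\nn\\
&-476d^3+424d^2-1696d+960 .
\end{align}
Through Eq.~\eqref{dict}, these are the cut coefficients $\mathcal T_1$ and $\mathcal T_2$ of
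Refs.~\cite{EL2,Edison}, identically in $d$.

At $d=3$ we find $w_2=107/210$, and $c_1=1/\ed-5/12+O(\ed)$. These two values fix the next term of
Eq.~\eqref{pole} for every $k\ge2$:
\begin{equation}
c_k=\frac{2(k-1)}{k\,(-\ed)^{k-1}}\Big[1+\Big(2H_{k-1}-1-\frac{47k}{70}\Big)\ed+\dots\Big],
\label{pole2}
\end{equation}
where $H_k$ are the harmonic numbers. The leading pole agrees with the published
$\mathcal T_2,\dots,\mathcal T_5$. We have also compared the subleading one with $\mathcal T_2$ and
$\mathcal T_3$, and it agrees.

The poles test only the first terms of $W$. A test of all the terms is provided by $d=4$, where
Eq.~\eqref{seedE} becomes
\begin{equation}
s_0=\frac{3}{5(5+6u)}\sum_{k\ge0}\frac{11k^2+49k+50}{(k+1)(k+2)(k+3)}\,u^k .
\end{equation}
Table~\ref{tab} lists the resulting coefficients. The entries through $k=5$ agree exactly with the
cuts of Ref.~\cite{Edison}, including the one obtained from the seven-graviton amplitude.

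\begin{table}[t]
\caption{Coefficients of the mass quadrupole at $d=4$. The last row is new.}
\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{ruledtabular}
\begin{tabular}{ccc}
$k$ & $w_k$ & $c_k$\\ \hline
1 & $\frac{21}{20}$ & $\frac{21}{20}$\\
2 & $0$ & $-\frac{441}{400}$\\
3 & $-\frac{2051}{80000}$ & $\frac{183169}{80000}$\\
4 & $\frac{491197}{16000000}$ & $-\frac{56130263}{16000000}$\\
5 & $-\frac{141156209}{5600000000}$ & $\frac{51924234107}{11200000000}$\\
6 & $\frac{739075126291}{42336000000000}$ & $-\frac{28698249982579}{5292000000000}$
\end{tabular}
\end{ruledtabular}
\end{table}

The first unknown factor was $c_6$, whose cut would require the eight-graviton amplitude. It is now
given for all $d$ by Eq.~\eqref{ck}. Its value at $d=4$ is in the table, and near $d=3$ it is
\begin{equation}
c_6=-\frac{5}{3\,\ed^5}+\frac{97}{126\,\ed^4}+O(\ed^{-3}).
\end{equation}

We can also check the evaluated actions. At $d=3$ we have $\Sigma_0=-iG_N\omega^5/5$ and
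$\tad=i\omega/4\pi$. The tail is $\Sigma_1=\Sigma_0c_1g\,\tad$. For T$^2$ we use the second line of
Eq.~\eqref{main}, in which $\mathcal J_{11}$ converges at $d=3$. Inserting
$G=\Delta+\tad+\dots$ near the origin gives
$g^2\mathcal J_2=-(2G_NE\omega)^2\,\tad/\ed+O(1)$. Hence
\begin{align}
\Sigma_1&=\frac{2}{5\,\ed}\,G_N^2E\,\omega^6+O(1),\nn\\
\Sigma_2&=\frac{214\,i}{525\,\ed}\,G_N^3E^2\omega^7+O(1),
\end{align}
in agreement with Ref.~\cite{EL1}. The leading running of the quadrupole \cite{GoldbergerRoss} is
thus the coefficient $w_2$ of the medium. The current quadrupole also has $w_2=107/210$ at $d=3$,
in agreement with Ref.~\cite{Ivanov}.

Finally, for $\omega>0$ the bare energy spectrum is proportional to $\operatorname{Im}\Sigma$
\cite{EL1}. For real $\omega$ the two series in Eq.~\eqref{Gdef} are real. The conserved current
$\rho^{d-1}\operatorname{Im}(\phi^*\partial_\rho\phi)$ is then $\operatorname{Im}\mathcal G$ times
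their Wronskian, which is independent of $E$. Evaluating the current at infinity, for $d>3$, gives
\begin{equation}
\frac{dE/d\omega}{(dE/d\omega)_{E=0}}=\frac{\operatorname{Im}\mathcal G}{\operatorname{Im}\tad}
=\lim_{\rho\to\infty}\Big|\frac{\phi}{G}\Big|^2 .
\end{equation}
The factor by which all the tails multiply the gravitational spectrum is therefore the Sommerfeld
factor of a scalar $s$-wave in the medium.

\paragraph{Future prospects of the all-loop construction.}

In this letter we reduced the CTP action of every tail, for every mass and current multipole, to
scalar chain integrals with known coefficients. This establishes the partition structure conjectured
in Ref.~\cite{Edison}. The amplitude and the integral reduction previously needed at each new order
are replaced by $l$ term-by-term integrations of one power series.

Two questions are left open. First, we proved that the chains span the action, but not that the
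distinct ones are linearly independent over rational functions of $d$ at every order. Wherever they
are, any reduction to these integrals must return our coefficients, even if it does not assume the
product form. Second, we have not expanded the new integrals in $\ed$, and so we give no new PN
coefficient of the flux. The chains $\mathcal J$ are a natural starting point for this, since their
coefficients have no poles, and since they are radial Born integrals similar to those of
Refs.~\cite{Born,Compton}.

The Darboux steps used only that $U$ is a power series in $u$, so they apply to other fields on the
same background. Tails that involve the angular momentum or a second time-dependent multipole break
spherical symmetry, and will require an extension of the method.

\appendix

\section*{Appendix: Static Solutions and Low-Order Coefficients}

With $\theta\equiv r\partial_r$, the static limit of Eq.~\eqref{KIeq} is
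$(\theta-1)f\theta\psi=U\psi$. For the vector type the potential is \cite{KI}
\begin{equation}
U=a^2-\tfrac14-\tfrac34\nb^2u .
\end{equation}
Set $y\equiv l+kn$. The Taylor coefficients of $s_0$ then obey
$kn(2l+n+kn)\,s_{0,k}=(y^2-\nb^2)\,s_{0,k-1}$, which gives Eq.~\eqref{seedB}.

For the scalar type, $U=Q/[16(m+\eta u)^2]$, where \cite{KI}
\begin{align}
Q={}&16m^3+4\nb(\nb+2)m^2\nn\\
&-12\nb\big[(\nb-4)m+2\eta(\nb-2)\big]m\,u\nn\\
&+4\eta\big[2(2\nb^2-3\nb+4)m+\eta(\nb-2)(\nb-4)\big]u^2\nn\\
&+4\eta^2\nb^2u^3 .
\end{align}
Substituting $(m+\eta u)s_0=\sum_kt_ku^k$, with $\lambda\equiv l(l+n)=m+\nb$, gives
\begin{align}
0={}&m(y^2+ny-\lambda)\,t_k-\eta(y-2n)^2\,t_{k-2}\nn\\
&+\big[\eta(y^2-3ny+2n\nb-\lambda)\nn\\
&\qquad-m(y^2-2n\nb)\big]t_{k-1}.
\end{align}
Write $t_k=T_kR(y)$, where $T_k/T_{k-1}=(y-n)^2/(y^2+ny-\lambda)$ is the ratio of the
hypergeometric coefficients in Eq.~\eqref{seedE}. With $z=y-n$, the recursion becomes
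\begin{align}
&mz^2R(z+n)-\eta(z^2+nz-\lambda)R(z-n)\nn\\
&=\big[m\big((z+n)^2-2n\nb\big)\nn\\
&\qquad-\eta(z^2-nz+2n-\lambda)\big]R(z).
\end{align}
For any quadratic $R$ the terms $z^4$ and $z^3$ cancel. The other three cancel for the $R$ of
Eq.~\eqref{seedE}, which proves that equation.

For any multipole, write $1/(fs^2)=1+p_1u+p_2u^2+\dots$. The last step of Eq.~\eqref{rec} gives
\begin{equation}
\sigma=1+\Big(1-\frac{p_1}2\Big)u+\frac{3-2p_1+p_1^2-p_2}{3}\,u^2+\dots
\end{equation}
Equations \eqref{wk} and \eqref{ck} then yield
\begin{align}
w_1&=\frac{2+\ed\,p_1}{n},\qquad c_1=\frac1\ed+\frac{p_1}{2},\nn\\
c_2&=-\frac1\ed+\frac{2n-1}{6n}\big(4p_2-4p_1-p_1^2\big),\nn\\
w_2\big|_{d=3}&=1+\frac{p_1}3-\frac{p_1^2}6+\frac{2p_2}3 .
\label{low}
\end{align}
For $l=2$ we have $1/(fs^2)=s_0^2/(f\sigma_0^2)$. With $s_0^2/f=1+b_1u+b_2u^2+\dots$, this gives
\begin{equation}
p_1=-\frac{b_1}{\nb},\quad
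p_2=(\nb-3)\Big[\frac{b_2}{3\nb-1}-\frac{(\nb+1)b_1^2}{4\nb^2}\Big].
\end{equation}
For the mass quadrupole, Eq.~\eqref{seedE} has
\begin{align}
\frac{t_1}{t_0}&=\frac{\nb^2+4\nb+1}{(\nb^2-1)(\nb+2)},\nn\\
\frac{t_2}{t_0}&=\frac{\nb(3\nb^3+13\nb^2+19\nb+1)}{2(\nb-1)^2(3\nb+1)(\nb+2)^2},
\end{align}
from which
\begin{align}
p_1&=\frac{\nb^3-5\nb-8}{(\nb^2-1)(\nb+2)},\nn\\
p_2&=\frac{(\nb-3)\,Y}{(\nb^2-1)^2(\nb+2)^2(9\nb^2-1)},\nn\\
Y&\equiv9\nb^7+36\nb^6+26\nb^5-97\nb^4\nn\\
&\quad-209\nb^3-104\nb^2+34\nb+17 .
\end{align}
Inserting these in Eq.~\eqref{low} gives Eq.~\eqref{c12}. At $d=3$,
$(p_1,p_2)=(-\frac56,-\frac{733}{5040})$ for the mass quadrupole, and
$(-\frac43,\frac{473}{1260})$ for the current quadrupole. Both give $w_2=107/210$.

For the comparison in Table~\ref{tab}, the numerators of $\mathcal T_3$, $\mathcal T_4$ and
$\mathcal T_5$ in Eqs.~(3.6) and (4.27) of Ref.~\cite{Edison} take the following values at $d=4$:
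\begin{align}
\mathcal P_{11}&=6280080,\qquad \mathcal P_{22}=8690581263974400,\nn\\
\mathcal P_{25}&=401968342885294080 .
\end{align}
With the denominators in his Eqs.~(3.5) and (4.26), and the overall $\omega^2$ restored in the
latter, Eq.~\eqref{dict} returns the tabulated $c_3$, $c_4$ and $c_5$.

\end{document}
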